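\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cex}{\mathbb{C}_{\mathrm{ex}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\val}{\mathrel{\epsilon}}
\newcommand{\match}[2]{[#1\approx #2]}

\title{A short proof that fullness yields local cartesian closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emmenegger and Palmgren proved that a categorical form of Aczel's Fullness Axiom,
imposed on a quasi-cartesian category of choice objects,
makes its exact completion locally cartesian closed.
We give a short, constructive and self-contained proof of this theorem.
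It rests on one relation between families of multi-valued sections,
which selects the single-valued members, identifies the equal ones
and provides the transposes required of a dependent product.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

In constructive mathematics a set is often presented by representatives
and an equivalence relation between them.
The categorical form of such presentations is the exact completion $\Cex$
of a category $\C$~\cite{CV},
and the setoids of Martin-L\"of type theory arise in this way from the category of types.
That category has finite products, but its equalisers are only weak.
This makes dependent products in the completion a delicate matter,
because the argument of Carboni and Rosolini~\cite{CR}
needs more than weak finite limits~\cite{Em1}.

Emmenegger and Palmgren met the difficulty with a categorical version of
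Aczel's Fullness Axiom~\cite{Ac,AR}, which they call closure for pseudo-relations.
Their main theorem~\cite[Section 4]{EP} states that $\Cex$ is locally cartesian closed
whenever $\C$ has finite products and weak equalisers,
has a section for every surjection, and is closed for pseudo-relations.
They apply it to setoids and to models of Palmgren's theory CETCS~\cite{Pa}.
Our purpose is to give a simpler proof of this theorem, under the same hypotheses.

Fullness supplies codes for multi-valued sections,
and every genuine section has a code.
Three tasks then remain:
to select the single-valued codes,
to identify codes of the same section,
and to show that each family of sections is classified by a unique arrow.
The proof in~\cite{EP} equips the proof-relevant logic of $\C$
with implication and universal quantification,
and carries out the first two tasks by computing with pseudo-equivalence relations.
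For the third it treats global elements and then invokes a characterisation of
local cartesian closure from~\cite{Pa}.
Emmenegger later proved a more general theorem,
for arbitrary categories with weak finite limits~\cite{Em2}.
That proof constructs right adjoints to inverse images,
extracts the functional relations,
obtains exponentials in the slices over projectives from a result of~\cite{Em1},
and descends to the other slices.
We do not reprove the more general theorem.

Here a single lemma performs all three tasks.
Say that two multi-valued sections over the same index \emph{match} if,
at each point, every value of one equals every value of the other.
Since both are total, they match exactly when they are single-valued and equal.
One more application of fullness shows that,
for any two families, the matching pairs form a subobject.
Matching the codes against themselves gives a partial equivalence relation,
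whose subquotient is the dependent product.
Matching an arbitrary family of sections against this subquotient
gives the graph of its transpose.
We therefore need no interpretation of implication and universal quantification,
no computation with pseudo-equivalence relations,
no auxiliary criterion for local cartesian closure and no descent.
Besides basic properties of exact categories,
the only result we quote is the description of $\Cex$ by Carboni and Vitale.

Several of the ingredients are known.
That a full set contains every function is the observation
behind the derivation of Exponentiation from Fullness~\cite{AR},
and the dependent product is a quotient of single-valued codes in~\cite{EP} as it is here.
Van den Berg and Moerdijk express fullness by multi-valued sections
and prove it stable under exact completion~\cite{BM};
Lemma~\ref{lem:codes} is an elementary statement of the same kind.
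Describing a subquotient by one partial equivalence relation is a standard device of realisability.
The closest precedent for Lemma~\ref{lem:match} is in the work of Maruyama~\cite[Section 2.2]{Ma},
where the dependent product of a mono is the image of an object of codes,
and equality of codes is treated as a further problem of finding sections
(for the first point, compare also~\cite[Section 5]{Pa}).
The codes in~\cite{Ma} are assumed to be single-valued
and to represent, locally, sections with arbitrary parameters.
Our contribution is to run the comparison directly on multi-valued codes,
and between two different families, so that neither assumption is needed.

As in~\cite{EP}, the reasoning is intuitionistic
and takes place in the first-order language of categories.
Section~\ref{sec:elem} recalls the exact completion and justifies arguing with global elements.
Section~\ref{sec:full} recalls the fullness hypothesis and proves the theorem.

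%----------------------------------------------------------------------
\section{Exact completions and global elements}
\label{sec:elem}

An arrow is a \emph{cover} if every mono into its codomain through which it factors is invertible.
A category is \emph{exact} if it has finite limits,
every arrow factors as a cover followed by a mono,
covers are stable under pullback,
and every equivalence relation is the kernel pair of a cover, called its \emph{quotient}.
Each cover is then the coequaliser of its kernel pair.
An object is \emph{projective} if arrows out of it lift along covers.
A category is \emph{quasi-cartesian} if it has finite products and weak equalisers.

\begin{theor}[\cite{CV}]
\label{thm:cv}
Let $\C$ be quasi-cartesian.
Its exact completion $\Cex$ is exact,
and there is a full and faithful functor $\C\to\Cex$ which preserves finite products.
Identifying $\C$ with its image, every object of $\C$ is projective in $\Cex$,
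and every object $A$ of $\Cex$ admits a cover $A_0\to A$ with $A_0$ in $\C$.
\end{theor}

An \emph{element} $x\in X$ is an arrow $\one\to X$.
For $r\colon R\to X$ we write $x\val r$ if $x=rt$ for some $t\in R$.
When $r$ represents a subobject we also write $x\in R$.
The words \emph{injective}, \emph{surjective} and \emph{bijective}
always refer to the action on elements.
An object $X$ is a \emph{choice object} if every surjection onto $X$ has a section.
Note that an object of $\C$ has the same elements in $\C$ and in $\Cex$.

\begin{defin}
An exact category is \emph{determined by elements}
if its covers are exactly its surjections.
\end{defin}

The next two lemmas are essentially in~\cite[Section 3]{EP} and~\cite[Section 4]{Pa}.
We include their proofs.

\begin{lem}
\label{lem:surj}
If $\C$ is quasi-cartesian and all its objects are choice objects,
then $\Cex$ is determined by elements.
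\end{lem}

\begin{proof}
Covers are surjective because $\one$ is projective.
Given a surjection $u\colon A\to B$,
take covers $B_0\to B$ and $A_0\to B_0\times_B A$ with $B_0$ and $A_0$ in $\C$.
The induced arrow $A_0\to B_0$ is a surjection in $\C$, so it has a section.
Hence the cover $B_0\to B$ factors through $u$, and $u$ is a cover.
\end{proof}

\begin{lem}
\label{lem:elem}
The following hold in an exact category determined by elements.
\begin{enumerate}
\item[(i)] A formula built from equations and relations $x\val r$ by $\land$ and $\exists$
defines a subobject, whose elements are exactly those that satisfy the formula.
\item[(ii)] Every bijection is invertible.
\item[(iii)] Equality of parallel arrows and inclusion of subobjects can be tested on elements.
So can the property of being an equivalence relation.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The subobject is built from finite limits and images.
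Elements of a limit are compatible tuples of elements.
Elements of the image of $r$ are the values of $r$, since covers are surjective.

(ii) A monic surjection is a monic cover, hence invertible.
If $u\colon A\to B$ is bijective, this applies to the diagonal $A\to A\times_B A$.
So $u$ is monic, and it applies to $u$.

(iii) Apply (ii) to the equaliser of the two arrows,
or to $M\cap N\to M$ for subobjects $M$ and $N$.
Reflexivity, symmetry and transitivity are inclusions between subobjects as in (i).
\end{proof}

From now on we use (i) and (iii) without mention,
and write the subobjects in (i) in set-builder notation.

Finally, a \emph{dependent product} of $Y\xrightarrow{g}X\xrightarrow{f}I$
consists of arrows $\pi\colon\Pi\to I$ and $\ev\colon\Pi\times_I X\to Y$,
with $g\circ\ev=\pr_2$, having the following property.
For all $h\colon T\to I$ and $k\colon T\times_I X\to Y$ with $gk=\pr_2$,
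there is a unique $u\colon T\to\Pi$ such that
\begin{equation}
\label{eq:up}
\pi u=h \qquad\text{and}\qquad \ev\circ(u\times_I X)=k.
\end{equation}
This says that $\pi$ is the value at $g$ of a right adjoint to pullback along $f$.
A category with finite limits is \emph{locally cartesian closed}
if every composable pair has a dependent product.

%----------------------------------------------------------------------
\section{Fullness and dependent products}
\label{sec:full}

We first recall the hypothesis of the theorem.

\begin{defin}[\cite{EP}]
\label{def:full}
Let $Y\xrightarrow{g}X\xrightarrow{f}I$ be arrows in a quasi-cartesian category.
An arrow $r\colon Q\to X\times Y$ is a \emph{pseudo-relation over $f,g$ with domain index $i\in I$}
if, for all $x$ and $y$,
\[
(x,y)\val r\ \Rightarrow\ gy=x,
\qquad\qquad
fx=i\ \Leftrightarrow\ \exists y'\ (x,y')\val r.
\]
A \emph{full family over $f,g$} is a pair $\phi\colon F\to I$,
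$\alpha\colon P\to F\times X\times Y$ such that
\begin{enumerate}
\item[(a)] $(c,x,y)\val\alpha$ implies $gy=x$;
\item[(b)] $fx=\phi c$ if and only if $(c,x,y)\val\alpha$ for some $y$;
\item[(c)] for every pseudo-relation $r$ over $f,g$ with domain index $i$,
there is $c\in F$ with $\phi c=i$ such that
$(c,x,y)\val\alpha$ implies $(x,y)\val r$ for all $x$ and $y$.
\end{enumerate}
The category is \emph{closed for pseudo-relations} if every composable pair has a full family.
\end{defin}

In the completion we only need the following weaker notion.

\begin{defin}
\label{def:multi}
Let $Y\xrightarrow{g}X\xrightarrow{f}I$ be arrows in an exact category determined by elements,
and put $X_i=\{x\mid fx=i\}$ for $i\in I$.
A \emph{multisection over $i$} is a subobject $M$ of $Y$ whose image under $g$ is $X_i$.
It is a \emph{section over $i$} if moreover $g$ is injective on $M$.

A \emph{family over $f,g$} is an arrow $h\colon S\to I$ together with a subobject $A$ of $S\times Y$
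such that $A_s=\{y\mid (s,y)\in A\}$ is a multisection over $hs$ for every $s\in S$.
It is \emph{exhaustive} if, for every $i\in I$ and every section $M$ over $i$,
there is $s\in S$ with $hs=i$ and $A_s=M$.
\end{defin}

\begin{lem}
\label{lem:codes}
Let $\C$ be a quasi-cartesian category of choice objects which is closed for pseudo-relations.
Then every pair $Y\xrightarrow{g}X\xrightarrow{f}I$ in $\Cex$ has an exhaustive family.
\end{lem}

\begin{proof}
Take in turn covers $I_0\to I$, $X_0\to I_0\times_I X$ and $Y_0\to X_0\times_X Y$
with domains in $\C$. They give a commutative diagram
\[
\begin{CD}
Y_0 @>{g_0}>> X_0 @>{f_0}>> I_0\\
@VVV @VVV @VVV\\
Y @>{g}>> X @>{f}>> I
\end{CD}
\]
whose vertical arrows we denote by a bar.
Let $\phi_0\colon F\to I_0$ and $\alpha$ be a full family over $f_0,g_0$.
Define $\phi\colon F\to I$ by $\phi c=\overline{\phi_0c}$, and put
\[
R=\{(c,y)\in F\times Y\mid \exists a\,\exists b\ ((c,a,b)\val\alpha\ \land\ \bar b=y)\}.
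\]
By (a) and (b), the image of $R_c$ under $g$ is $\{\bar a\mid f_0a=\phi_0c\}$.
This is $X_{\phi c}$, because $X_0\to I_0\times_I X$ is surjective.
So $(\phi,R)$ is a family over $f,g$.

Let $M$ be a section over $i$. Pick $j\in I_0$ with $\bar\jmath=i$, and put
\[
N=\{(a,b)\in X_0\times Y_0\mid g_0b=a\ \land\ f_0a=j\ \land\ \bar b\in M\}.
\]
If $f_0a=j$, then $\bar a=gy$ for some $y\in M$.
As $Y_0\to X_0\times_X Y$ is surjective, there is $b$ with $g_0b=a$ and $\bar b=y$,
so $(a,b)\in N$.
Therefore, for a cover $Q\to N$ with $Q$ in $\C$,
the composite $Q\to X_0\times Y_0$ is a pseudo-relation over $f_0,g_0$ with domain index $j$.
Now (c) gives $c\in F$ with $\phi c=i$ and $R_c\subseteq M$.
Since $g$ maps $R_c$ onto $X_i$ and is injective on $M$, we have $R_c=M$.
\end{proof}

The next lemma constructs the matching relation.

\begin{lem}
\label{lem:match}
Let $\E$ be an exact category, determined by elements,
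in which every composable pair has an exhaustive family.
Let $(h\colon S\to I,A)$ and $(h'\colon S'\to I,A')$ be families over the same pair $f,g$.
Then there is a subobject $\match{A}{A'}$ of $S\times_I S'$ whose elements are the pairs $(s,s')$
such that $A_s$ and $A'_{s'}$ are one and the same section over $hs$.
\end{lem}

\begin{proof}
Put
\[
V=\{(s,s',y,y')\in (S\times_I S')\times Y\times Y\mid
y\in A_s\ \land\ y'\in A'_{s'}\ \land\ gy=gy'\},
\]
and let $W$ be the subobject of $V$ where $y=y'$.
Take an exhaustive family, with index arrow $\psi\colon G\to S\times_I S'$, over the pair
\[
W\hookrightarrow V\longrightarrow S\times_I S',
\]
and let $\match{A}{A'}$ be the image of $\psi$.

If there is a multisection of this pair over $z\in S\times_I S'$,
then the fibre $V_z$ is contained in $W$.
Conversely, if $V_z\subseteq W$, then $V_z$ is itself a section over $z$.
Hence $z=(s,s')$ is a value of $\psi$ exactly when $V_z\subseteq W$, that is, when
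\begin{equation}
\label{eq:match}
gy=gy'\ \Rightarrow\ y=y' \qquad\text{for all } y\in A_s \text{ and } y'\in A'_{s'}.
\end{equation}
This certainly holds if $A_s$ and $A'_{s'}$ are the same section.
Assume \eqref{eq:match}.
Both $A_s$ and $A'_{s'}$ have image $X_{hs}$,
so each $y\in A_s$ has a partner $y'\in A'_{s'}$ with $gy=gy'$, and thus $y\in A'_{s'}$.
By symmetry $A_s=A'_{s'}$, and then \eqref{eq:match} says that $g$ is injective on $A_s$.
\end{proof}

\begin{theor}[Emmenegger and Palmgren]
\label{thm:main}
Let $\C$ be a quasi-cartesian category whose objects are all choice objects
and which is closed for pseudo-relations.
Then $\Cex$ is locally cartesian closed.
\end{theor}

We use Lemma~\ref{lem:match} twice:
first to make every section occur exactly once in a family,
and then to map other families of sections into that one.

\begin{proof}
By Lemmas~\ref{lem:surj} and~\ref{lem:codes}, $\Cex$ satisfies the hypotheses of Lemma~\ref{lem:match}.
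Fix $Y\xrightarrow{g}X\xrightarrow{f}I$ and an exhaustive family $(\phi\colon F\to I,R)$ over it.

The subobject $D=\{c\in F\mid (c,c)\in\match{R}{R}\}$ consists of those $c$
for which $R_c$ is a section.
On $D$, the relation $\match{R}{R}$ says that $\phi c=\phi c'$ and $R_c=R_{c'}$,
so it is an equivalence relation.
Let $q\colon D\to\Pi$ be its quotient,
let $\pi\colon\Pi\to I$ be induced by $\phi$, and put
\[
U=\{(p,y)\in\Pi\times Y\mid \exists c\in D\ (qc=p\ \land\ y\in R_c)\}.
\]
The arrow $q$ is surjective and has the above relation as its kernel pair.
So $U_{qc}=R_c$ for $c\in D$, each $U_p$ is a section over $\pi p$, and
\begin{equation}
\label{eq:once}
\text{every section over $i$ is $U_p$ for exactly one $p\in\Pi$ with $\pi p=i$.}
\end{equation}
Because each $U_p$ is a section,
the arrow $U\to\Pi\times_I X$ given by $(p,y)\mapsto(p,gy)$ is bijective, hence invertible.
Let $\ev\colon\Pi\times_I X\to Y$ be its inverse followed by the projection to $Y$.
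Thus $\ev(p,x)$ is the unique $y\in U_p$ with $gy=x$, and $g\circ\ev=\pr_2$.

Now let $h\colon T\to I$ and $k\colon T\times_I X\to Y$ satisfy $gk=\pr_2$,
and let $K$ be the image of $\langle\pr_1,k\rangle\colon T\times_I X\to T\times Y$.
Then $K_t=\{k(t,x)\mid x\in X_{ht}\}$ is a section over $ht$, so $(h,K)$ is a family.
An arrow $u\colon T\to\Pi$ satisfies \eqref{eq:up}
if and only if $\pi ut=ht$ and $U_{ut}=K_t$ for all $t\in T$,
that is, if and only if $(t,ut)\in\match{K}{U}$ for all $t\in T$.
By \eqref{eq:once} the projection $\match{K}{U}\to T$ is bijective, hence invertible.
So $\match{K}{U}$ is the graph of an arrow $u\colon T\to\Pi$,
and this is the unique solution of \eqref{eq:up}.
\end{proof}

\begin{rem}
Projectives and choice were used only in Lemmas~\ref{lem:surj} and~\ref{lem:codes}.
The rest of the argument shows that an exact category determined by elements
is locally cartesian closed as soon as every composable pair has an exhaustive family.
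This condition is also necessary.
Indeed, given a dependent product $(\pi,\ev)$,
the arrow $\pi$ and the image $U$ of $\langle\pr_1,\ev\rangle$ form a family.
For a section $M$ over $i$, the bijection $M\to X_i$ is invertible,
and so gives an arrow $X_i\to Y$ over $X$ with image $M$.
Its transpose $p\in\Pi$ satisfies $\pi p=i$ and $U_p=M$.
\end{rem}

%----------------------------------------------------------------------
\end{document}
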